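# A short proof of the Kim–Lei theorem on degenerate diffusion with a drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Lei showed that the porous medium equation with a drift potential has a unique viscosity solution, that it is the weak solution, and that its free boundary converges to equilibrium when the potential is strictly convex. We give a short proof. One doubling of variables against a classical solution replaces the analysis of colliding free boundaries. One explicit barrier gives the convergence, with a rate. We also show that uniqueness needs a condition at infinity, which the original statement leaves implicit.

## 1. Statement and background

Let $m>1$, $a=m-1$ and $\Phi\in C^2(\mathbb R^n)$. Let $u_0\ge0$ be continuous with compact support. We study
$$\rho_t=\Delta\rho^m+\operatorname{div}(\rho\nabla\Phi).\tag{1}$$
The density corresponding to a pressure $u$ is $\varrho(u)=(au/m)^{1/a}$. The pressure equation is $Pu=0$, where
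$$Pu=u_t-au(\Delta u+\Delta\Phi)-\nabla u\cdot(\nabla u+\nabla\Phi).$$
More precisely, for positive $w\in C^{2,1}$ and $\rho=\varrho(w)$,
$$\rho_t-\Delta\rho^m-\operatorname{div}(\rho\nabla\Phi)=\frac{Pw}{aw}\,\rho.\tag{2}$$

### Definitions

A *region* $\Sigma$ is a bounded, relatively open subset of a slab $\mathbb R^n\times(t_1,t_2]$. Its parabolic boundary is $\partial_p\Sigma=\overline\Sigma\setminus\Sigma$. Throughout, $D=B\times(0,T]$, where $B$ is a ball centred at the origin.

We say that $\varphi$ *touches $u$ from above* at $(x_0,t_0)$ if $\varphi=u$ there and $\varphi\ge u$ at nearby points with $t\le t_0$. Touching from below is defined in the same way.

Following [KL] and [L, Definition 2.4], a continuous $u\ge0$ is a **viscosity solution** with data $u_0$ if $u(\cdot,t)\to u_0$ uniformly as $t\to0$ and the following hold.

- **(V1)** $P\varphi\le0$ wherever $\varphi\in C^{2,1}$ touches $u$ from above.
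- **(V2)** $P\varphi\ge0$ wherever $\varphi\in C^{2,1}$ touches $u$ from below and $u>0$.
- **(V3)** If $\varphi$ is a classical free boundary subsolution in a smooth region $\Sigma$, and $\varphi<u$ on $\partial_p\Sigma\cap\operatorname{supp}\varphi$, then $\varphi\le u$ in $\Sigma$.

A *classical free boundary subsolution* is a continuous $\varphi\ge0$ that is $C^{2,1}$ on the closure of $\{\varphi>0\}$, satisfies $P\varphi\le0$ there, and has $\nabla\varphi\ne0$ on its free boundary. On the free boundary, $P\varphi\le0$ is the velocity condition $\varphi_t\le|\nabla\varphi|^2+\nabla\varphi\cdot\nabla\Phi$.

As in [L, §2.2], the **weak solution** of [BH, CJMTU] means the solution of the no-flux problem in a large ball $\Omega$. It is a bounded $\rho\in C([0,T];L^1(\Omega))$ such that
$$\int_\Omega\rho\varphi\,\Big|_{t}=\int_\Omega\varrho(u_0)\varphi(\cdot,0)+\int_0^t\!\!\int_\Omega\big(\rho\varphi_t+\rho^m\Delta\varphi-\rho\nabla\Phi\cdot\nabla\varphi\big)$$
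for all nonnegative $\varphi\in C^{2,1}$ with $\partial_\nu\varphi=0$ on $\partial\Omega$.

### The theorem

**Theorem.** *There is a viscosity solution $U$ on $\mathbb R^n\times(0,\infty)$ with data $u_0$.*

**(a)** *Let $v$ be any viscosity solution with data $u_0$. Then $v\ge U$, and $\varrho(v)$ solves (1) in distributions. Moreover $v=U$ on $\mathbb R^n\times[0,T]$ if either*

1. *$v$ has bounded support there, or*
2. *$x\cdot\nabla\Phi\le C(1+|x|^2)$ and $v\le C(1+|x|^2)$ there.*

*As long as $U$ has bounded support, $\varrho(U)$ is the weak solution in every open ball containing that support. The support is always bounded for a short time. It is bounded on every finite time interval if $\Phi\to\infty$ at infinity or if $D^2\Phi$ is bounded.*

**(b)** *Suppose that $\Phi$ is strictly convex and has a minimum, and that $u_0\not\equiv0$. Let $u_\infty=(C_\infty-\Phi)_+$ be the equilibrium to which $U$ tends. Then $\Gamma_t=\partial\{U(\cdot,t)>0\}$ converges to $\Gamma_\infty=\partial\{u_\infty>0\}$ in the Hausdorff distance. In fact there are constants $C,\tau$ such that, for large $t$,*
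$$\operatorname{dist}_H(\Gamma_t,\Gamma_\infty)\le C\sup_{s\ge t-\tau}\|U(\cdot,s)-u_\infty\|_\infty .$$

This contains the Main Theorem of [L], with two implicit conditions made explicit.

- If $\Phi$ is strictly convex without a minimum, there is no equilibrium of finite positive mass.
- The statement in [L] names no uniqueness class. That paper works with solutions of bounded support, our case 1, and its Corollary 2.16 asserts that every viscosity solution is of this kind. Section 7 shows that this assertion, and uniqueness with no condition at infinity, are false in general.

### Previous proofs and what is new

Caffarelli and Vázquez [CV] proved uniqueness for $\Phi=0$, and Brändle and Vázquez [BV] treated more general diffusions. Kim and Lei [KL] added the drift. Lei [L] rewrote the proof of (b) and withdrew the exponential rate claimed in [KL].

These are the simplest proofs I know, and they share one scheme for uniqueness. They regularize both solutions over space-time balls and study the first contact of the two free boundaries. They then exclude horizontal tangent planes, prove a nontangential growth estimate, and insert a Barenblatt-type barrier. With a drift, the barriers must also be rescaled and perturbed, and [KL, L] refer to [CV, BV] for several of these steps.

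The proof below replaces that scheme with four observations.

1. Condition (V3) implies the ordinary viscosity inequality for test functions of either sign (Lemma 1).
2. A positive classical solution with a small absorption term lies almost below any supersolution (Lemma 2). The proof treats the positive phase and the free boundary alike, and does not need the theorem of sums.
3. Mass balance then gives both comparison, without strict separation, and the weak formulation (Proposition 3).
4. Part (b) follows from one barrier that is affine in $t$ and $\Phi$.

Doubling of variables is standard [CIL], and our logarithmic penalty is in the spirit of Yamada and Watanabe [YW]. The use of a shrinking radius, and comparison from above with positive classical solutions, come from [CV].

### Results used

We use three classical results, on which [KL, L] also rely. None concerns viscosity solutions or free boundaries.

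**(A) Nondegenerate Dirichlet problems** [LSU, Ch. V, §6]. *Let $0\le g\in C(\partial_pD)$, $0<\delta\le1$ and $0<|\sigma|\le1$. There is a positive $w\in C(\overline D)\cap C^{2,1}(D)$ with $g<w<g+\delta$ on $\partial_pD$ and with $Pw/w$ between $\sigma$ and $2\sigma$. It satisfies $w\le M$, where $M$ depends only on $m,D,\Phi$ and an upper bound for $g$.*

To obtain this form, choose a smooth $c(x)$ with $c-a\Delta\Phi$ between $\sigma$ and $2\sigma$. Choose smooth boundary values for $w$ strictly between $g$ and $g+\delta$. Then solve
$$\rho_t=\operatorname{div}(m\rho^{m-1}\nabla\rho)+\nabla\Phi\cdot\nabla\rho+(c/a)\rho$$
for $\rho=\varrho(w)$. The maximum principle keeps $\rho$ within a factor $e^{\|c\|_\infty T/a}$ of the range of its boundary values. The problem is therefore uniformly parabolic, with $C^1$ coefficients.

**(B) Interior continuity** [D]. *Positive classical solutions of $\rho_t=\Delta\rho^m+\operatorname{div}(\rho\nabla\Phi)+e\rho$ have an interior modulus of continuity that depends only on $m,n$ and local bounds for $\rho,\nabla\Phi,e$.* We use this only to construct solutions.

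**(C) Weak solutions** [BH]. *The weak solution in a ball is unique. For strictly convex $\Phi$, its pressure converges uniformly as $t\to\infty$ to the function $(C_\infty-\Phi)_+$ whose density has the initial mass* [BH, Theorem 5.1]. These facts define the objects named in the theorem.

## 2. Removing the free boundary from the definition

Call a continuous $u\ge0$ a *subsolution* if it satisfies (V1). Call it a *supersolution* if $P\varphi\ge0$ wherever a function $\varphi\in C^{2,1}$, **of any sign**, touches it from below, including at its zeros. Unless stated otherwise, these functions are continuous on a closed slab such as $\mathbb R^n\times[0,T]$, and the inequalities are required after the initial time.

For $\varphi,\psi\in C^{2,1}$, calculus gives:
$$\text{if $\varphi$ touches $\psi$ from below at a point where $\psi\ge0$, then $P\varphi\ge P\psi$ there.}\tag{3}$$
Considering the first time of contact gives the following principle.

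**(F)** *Let $w\in C(\overline D)\cap C^{2,1}(D)$ be positive, and let $u\in C(\overline D)$ satisfy $u<w$ on $\partial_pD$. Then $u<w$ in $D$ in each of two cases: $u$ is a subsolution and $Pw>0$; or $u\in C^{2,1}(D)$ and $Pu/u<Pw/w$ wherever $u>0$.*

**Lemma 1.**

(i) *A continuous $v\ge0$ satisfying (V2) and (V3) is a supersolution.*

(ii) *If $\psi\in C^{2,1}$ and $P\psi\ge0$ on $\{\psi\ge0\}$, then $\psi_+$ is a supersolution. This statement is local.*

*Proof.* (i) By (V2), we need only consider a function $\varphi$ touching $v$ from below at a zero $(x_0,t_0)$ of $v$. Suppose $P\varphi<0$ there. Put
$$\psi=\varphi-N|x-x_0|^2-(t-t_0)^2+\varepsilon,$$
with $N\ge1$ so large that $\psi$ is concave in $x$ near the point. Since $\varphi(x_0,t_0)=0$, the two quadratic terms do not change the value of $P$ at the point. Let $\Sigma=B_s(x_0)\times(t_0-s,t_0]$. For small $s$, and then small $\varepsilon>0$, we have $P\psi<0$ on $\overline\Sigma$ and $\psi<v$ on $\partial_p\Sigma$.

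Also $\nabla\psi\ne0$ on $\{\psi=0\}$ when $s$ is small. This is clear if $\nabla\varphi(x_0,t_0)\neq0$. Otherwise $\varphi_t=P\varphi<0$ at the point, so $\psi(x_0,t)>0$ for $t_0-s\le t\le t_0$. A concave function that is positive somewhere has no critical point on its zero set.

Thus (V3) applies to $\psi_+$. It gives $\varepsilon\le v(x_0,t_0)=0$, a contradiction.

(ii) Let $\varphi$ touch $\psi_+$ from below. If $\psi>0$ or $\psi<0$ at the point, apply (3) to $\psi$ or to $0$, respectively. If $\psi=0$ there, first-order expansion gives
$$\nabla\varphi\cdot\xi-\theta\varphi_t\le(\nabla\psi\cdot\xi-\theta\psi_t)_+\qquad(\xi\in\mathbb R^n,\ \theta\ge0).$$
Taking $(\xi,\theta)=(\nabla\varphi,0)$ gives $|\nabla\varphi|^2\le\nabla\varphi\cdot\nabla\psi$. For $(\xi,\theta)=(\nabla\psi+\nabla\Phi,1)$, the right side is $(-P\psi)_+=0$, so $\varphi_t\ge\nabla\varphi\cdot(\nabla\psi+\nabla\Phi)$. Together these give $P\varphi\ge0$. ∎

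## 3. The key estimate

A positive function cannot lie below a supersolution that vanishes somewhere. The next lemma shows that a sufficiently small excess on the boundary stays small.

**Lemma 2.** *Given $D$ and $\sigma,r,M>0$, there is $\delta\in(0,\sigma]$ with the following property. Let $v$ be a supersolution, and let $w\in C(\overline D)\cap C^{2,1}(D)$ satisfy $0<w\le M$ and $Pw\le-\sigma w$. If*
$$w(x,t)<v(y,t)+\delta\quad\text{whenever }(x,t)\in\partial_pD,\ |x-y|\le r,\tag{4}$$
*then $w\le v+\sigma$ in $D$. The same $\delta$ works if $T$ is decreased.*

*Proof.* Let $L$ bound $\|D^2\Phi\|$ and $a|\Delta\Phi|$ within distance $1$ of $B$. Decreasing $r$, assume that $r\le1$ and
$$a|\Delta\Phi(x)-\Delta\Phi(y)|<\sigma\qquad(x\in\overline B,\ |x-y|\le r).$$
We construct below a number $\delta$ and a $C^2$ function $K(z,t)$ on $\{|z|\le r\}\times[0,T]$ such that
$$K\ge\delta,\qquad K(0,t)\le\sigma,\qquad K>M\ \text{ for }|z|=r,\tag{5}$$
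$$K_t\ge aK\Delta K+LK+L|z||\nabla K|.\tag{6}$$

*Doubling.* We claim that
$$w(x,t)<v(x-z,t)+K(z,t)\qquad\text{for }(x,t)\in\overline D,\ |z|\le r.$$
Taking $z=0$ then proves the lemma.

By (4) and (5), the claim holds when $(x,t)\in\partial_pD$ or $|z|=r$. If it fails, there is a first time $t$ at which equality holds, with $(x,t)\in D$ and $|z|<r$. Put $y=x-z$.

Varying $x$ with $y$ fixed gives $\nabla w=\nabla K$ and $\Delta w\le\Delta K$. Keeping $z$ fixed instead, we see that $\varphi(y',t')=w(y'+z,t')-K(z,t')$ touches $v$ from below at $(y,t)$. Therefore
$$
\begin{aligned}
0\le P\varphi(y,t)={}&\Big[Pw(x,t)+aw\big(\Delta\Phi(x)-\Delta\Phi(y)\big)\Big]\\
&+\Big[-K_t+aK\Delta w+aK\Delta\Phi(y)+\nabla K\cdot\big(\nabla\Phi(x)-\nabla\Phi(y)\big)\Big].
\end{aligned}
$$
The first bracket is negative. The second is nonpositive by (6). This contradiction proves the claim.

*The penalty.* Put
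$$\lambda=L+1,\qquad r_0=\tfrac12re^{-\lambda T},\qquad \eta=\frac{r_0^2}{2an^2e^{\lambda T}}.$$
Let $f(h)$ solve
$$f'=\eta\big(h_+^2+\log(f/\delta)\big),\qquad f(0)=\delta.$$
The right side is $C^1$ and grows sublinearly in $f$. So $f$ is a nondecreasing $C^2$ function on $\mathbb R$, equal to $\delta$ for $h\le0$. For $0\le h\le1$,
$$ff''=\eta(2hf+f')\le\eta(2f+f').$$
Since $f\ge\eta h^3/3\ge\eta/192$ on $[\frac14,\frac12]$, the equation gives
$$f(\tfrac12)\ge\frac\eta4\log\frac{\eta}{192\,\delta}.$$
Fix $\delta$ so small that $f(\frac12)>M$ and $\delta e^{\lambda T}\le\sigma$. Define
$$K=e^{\lambda t}f(H),\qquad H(z,t)=1-\Big(\frac{re^{-\lambda t}}{2|z|}\Big)^n,$$
with $K=\delta e^{\lambda t}$ at $z=0$. Then (5) holds, because $H\ge\frac12$ for $|z|=r$.

Where $H\le0$, we have $K=\delta e^{\lambda t}$ and (6) is immediate. Where $H>0$,
$$|z|\ge r_0,\qquad|\nabla H|\le n/r_0,\qquad\Delta H\le0,\qquad H_t=\lambda|z||\nabla H|.$$
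By the choice of $\eta$, it follows that
$$aK\Delta K\le ae^{2\lambda t}\eta(2f+f')|\nabla H|^2\le e^{\lambda t}\big(f+f'|z||\nabla H|\big)=K_t-LK-L|z||\nabla K|.$$
This is (6). ∎

## 4. Comparison and the weak formulation

**Proposition 3.** *Let $u$ be a subsolution and $v$ a supersolution, with $u\le v$ on $\partial_pD$. Then $u\le v$ in $D$. If $u$ is both a subsolution and a supersolution, then $\varrho(u)$ solves (1) in distributions.*

*Proof.* Let $0<\sigma<1$. Choose $r$ so that $|v(x,t)-v(y,t)|\le\sigma$ for $(x,t)\in\overline D$ and $|x-y|\le r$. Let $M$ be the bound in (A) for data at most $\max_{\overline D}u+1$, and take $\delta$ from Lemma 2. By (A) there are positive classical functions $w^\pm\le M$ with $\sigma\le\pm Pw^\pm/w^\pm\le2\sigma$ and
$$(u-\sigma)_+<w^-<(u-\sigma)_++\delta,\qquad u+\sigma<w^+<u+2\sigma\qquad\text{on }\partial_pD.$$
The pair $w^-,v$ satisfies (4). So (F) and Lemma 2 give
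$$u<w^+,\qquad w^-<w^+,\qquad w^-\le v+\sigma\qquad\text{in }D.\tag{7}$$

Put $d=\varrho(w^+)-\varrho(w^-)\ge0$ and $E=\varrho(w^+)^m-\varrho(w^-)^m\ge d^m$. We show that $d\to0$ in $L^1(D)$ as $\sigma\to0$.

Let $R$ be the radius of $B$. For $k\ge1$, let $\zeta_k=1-e^{k(|x|^2-R^2)}$. This function vanishes on $\partial B$, and in $B$ it satisfies
$$\zeta_k\ge\zeta_1>0,\qquad-\Delta\zeta_k\ge\sqrt k\,|\nabla\zeta_k|,\qquad\int_B|\nabla\zeta_k|\le|\partial B|.$$
For fixed $k$, identity (2) and Green's formula give, uniformly in $t$,
$$\int_Bd(\cdot,t)\,\zeta_k=\int_0^t\!\!\int_B\big(E\Delta\zeta_k-d\,\nabla\Phi\cdot\nabla\zeta_k\big)+o(1)\qquad(\sigma\to0).$$
The error consists of the source terms, which are $O(\sigma)$, the initial term, and the lateral term $-\int_0^t\int_{\partial B}E\,\partial_\nu\zeta_k$. The last two tend to zero because $w^+-w^-<3\sigma$ on $\partial_pD$. No boundary derivative of $w^\pm$ occurs, so the formula is justified by first using slightly smaller radii and positive initial times.

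Let $\Lambda=\max_{\overline B}|\nabla\Phi|$ and $\varepsilon>0$. We have $d\le\varepsilon+\varepsilon^{1-m}E$. If $\sqrt k\ge\Lambda\varepsilon^{1-m}$, the integrand on the right is therefore at most $\varepsilon\Lambda|\nabla\zeta_k|$. Hence
$$\limsup_{\sigma\to0}\ \sup_t\int_Bd(\cdot,t)\,\zeta_1\le\varepsilon\Lambda T|\partial B|.$$
Since $\varepsilon$ is arbitrary and $d$ is uniformly bounded, $d\to0$ in $L^1(D)$.

By (7), $\varrho(u)-\varrho(v+\sigma)\le d$. Letting $\sigma\to0$ and using continuity gives $u\le v$.

If $u$ is also a supersolution, take $v=u$. Then (7) gives
$$0\le\varrho(w^+)-\varrho(u)\le d+\varrho(u+\sigma)-\varrho(u).$$
Thus $\varrho(w^+)\to\varrho(u)$ boundedly and in $L^1(D)$, and we may pass to the limit in (2). ∎

**Corollary 4.** *Let $u$ be both a subsolution and a supersolution. Let $\varphi\ge0$ be continuous on the closure of a region $\Sigma$.*

(i) *If $\varphi\le u$ on $\partial_p\Sigma$ and $\varphi$ is a subsolution in $\{\varphi>u\}$, then $\varphi\le u$ in $\Sigma$. In particular, $u$ satisfies (V3).*

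(ii) *If $\varphi\ge u$ on $\partial_p\Sigma$ and $\varphi$ is a supersolution in $\{\varphi<u\}$, then $\varphi\ge u$ in $\Sigma$.*

*Proof.* Extend $\max(u,\varphi)$ by $u$ to the rest of the slab. The result is continuous. It is a subsolution, because a test function touching it from above at a point where it equals $u$ also touches $u$. Compare it with $u$ by Proposition 3, in a cylinder containing $\Sigma$. For (ii), use $\min(u,\varphi)$. ∎

## 5. Existence and proof of (a)

**Construction.** For large $j$, put $\sigma_j=1/j$ and $D_j=B_j\times(0,j]$. Choose $r_j$ so that $|u_0(x)-u_0(y)|\le\sigma_j$ for $|x-y|\le r_j$. Take $\delta_j$ from Lemma 2, using the bound $M$ from (A). Let $w_j$ be given by (A) with $g=(u_0-\sigma_j)_+$, $\delta=\delta_j$ and $\sigma=-\sigma_j$.

Since $g=0$ on the lateral boundary, (4) holds for every supersolution $v$ with $v(\cdot,0)\ge u_0$. For every such $v$,
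$$w_j\le v+\sigma_j\quad\text{wherever both are defined.}\tag{8}$$

Fix $C_0$ with $u_0\le(C_0-\Phi)_+$. Since $P(C_0-\Phi)=0$, Lemma 1(ii) allows $v=(C_0-\Phi)_+$ in (8). So the $w_j$ are locally uniformly bounded. By (B), a subsequence converges locally uniformly in $\mathbb R^n\times(0,\infty)$ to a function $U$. By (8),
$$U\le v\quad\text{for every supersolution $v$ with }v(\cdot,0)\ge u_0.\tag{9}$$

The usual stability argument shows that $U$ is a subsolution and a supersolution. If $\varphi$ touches $U$ at $(x_0,t_0)$, make the touching strict by adding or subtracting $|x-x_0|^4+(t-t_0)^2$. There are then constants $c_j\to0$ such that $\varphi+c_j$ touches $w_j$ from the same side, at points tending to $(x_0,t_0)$. Now use (3) and $Pw_j\to0$.

**Initial data.** Given $\varepsilon>0$, choose $R$ and $q\in C_c^\infty(B_R)$ with $\operatorname{supp}u_0\subset B_R$ and $|q-u_0|<\varepsilon$. Put
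$$\psi^+=q+\varepsilon+Nt-(|x|-R)_+^3,\qquad\psi^-=q-2\varepsilon-Nt.$$
On $\{\psi^\pm\ge0,\ t\le1/N\}$, every term of $P\psi^\pm$ other than $\psi^\pm_t=\pm N$ is bounded independently of $N$. For large $N$, we therefore have $P\psi^+\ge0$ and $P\psi^-<-2\psi^-$ on these sets.

For $t\le1/N$, Lemma 1(ii) and (9) give $U\le(\psi^+)_+$, while (F) gives $w_j>\psi^-$ for large $j$. Hence
$$|U-u_0|\le3\varepsilon+Nt\qquad(t\le1/N).$$
So $U$ takes its data uniformly. By Corollary 4 it is a viscosity solution.

**Uniqueness.** Let $v$ be a viscosity solution with data $u_0$. It is a supersolution by Lemma 1(i). Thus $v\ge U$ by (9), and $\varrho(v)$ solves (1) in distributions by Proposition 3.

In case 1, Proposition 3 in a large cylinder gives $v\le U$.

In case 2, put $d=\varrho(v)-\varrho(U)\ge0$ and $E=\varrho(v)^m-\varrho(U)^m$. Then $0\le E\le avd$. Let $\zeta=(1+|x|^2)^{-k}$, with $k$ so large that $\int d\,\zeta$ is bounded on $[0,T]$. Test the two equations with $\zeta_R=\zeta\,\chi(|x|/R)$, where $\chi$ is a smooth nonincreasing cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Uniformly in $R\ge1$,
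$$|\Delta\zeta_R|\le\frac{C\zeta}{1+|x|^2},\qquad\nabla\zeta_R=-\mu x\quad\text{with}\quad0\le\mu\le\frac{C\zeta}{1+|x|^2}.$$
The two growth assumptions give $\int d(\cdot,t)\,\zeta_R\le C\int_0^t\int d\,\zeta$. Letting $R\to\infty$ and applying Gronwall's inequality yields $d=0$.

**Identification.** Suppose that the support of $U$ on $[0,T]$ lies inside an open ball $\Omega$. Then $\varrho(U)$ is a continuous distributional solution that vanishes near $\partial\Omega$. It is therefore a weak solution, and by (C) it is the only one.

Finally, (9) bounds the support in the three stated cases.

- For short times, use $(\psi^+)_+$.
- If $\Phi\to\infty$ at infinity, use $(C_0-\Phi)_+$.
- If $D^2\Phi$ is bounded, use $\psi_+$ with $\psi=Ne^{Nt}-|x|^2$ and $N$ large. Here $P\psi\ge(N-C)Ne^{Nt}$ on $\{\psi\ge0\}$, with $C$ independent of $N\ge1$. ∎

## 6. Proof of (b)

A strictly convex function with a minimum tends to infinity. So (a) and (C) show that $U\to u_\infty$ uniformly, with $C_\infty>\min\Phi$. Also $U\le(C_0-\Phi)_+$, and we may take $C_0>C_\infty$.

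Choose $\kappa,L>0$ such that $|\nabla\Phi|^2\ge\kappa$ and $a\Delta\Phi\le L$ on the compact shell $\{C_\infty\le\Phi\le C_0\}$. Set $\tau=4(C_0-C_\infty)/\kappa$.

Suppose that $|U-u_\infty|\le\varepsilon$ for $t\ge t_0$, where $0<\varepsilon\le\kappa/(4L)$. Define
$$\ell(t)=C_0-\frac\kappa4(t-t_0),\qquad\psi=\varepsilon+\frac{\ell(t)-\Phi}{2},$$
$$\Sigma=\{\ell(t)<\Phi(x)<C_0,\ \ t_0<t\le t_0+\tau\}.$$
The level $\ell$ decreases from $C_0$ to $C_\infty$ on this time interval. In $\Sigma\cap\{\psi\ge0\}$ we have $\psi\le\varepsilon$, so
$$P\psi=-\frac\kappa8-\frac a2\psi\Delta\Phi+\frac14|\nabla\Phi|^2\ge\frac\kappa8-\frac{\varepsilon L}2\ge0.$$
At each point of $\partial_p\Sigma$, either $\Phi=C_0$ and $U=0$, or $\Phi=\ell(t)\ge C_\infty$ and $U\le\varepsilon=\psi$. Lemma 1(ii) and Corollary 4(ii) give $U\le\psi_+$ in $\Sigma$.

At time $t_0+\tau$, this says that $U=0$ on $\{\Phi\ge C_\infty+2\varepsilon\}$. We may replace $t_0$ by any later time. Using also $U\ge u_\infty-\varepsilon$, we obtain, for all $t\ge t_0+\tau$,
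$$\{\Phi\le C_\infty-2\varepsilon\}\subset\{U(\cdot,t)>0\}\subset\{\Phi<C_\infty+2\varepsilon\}.\tag{10}$$

Thus $\Gamma_t$ and $\Gamma_\infty=\{\Phi=C_\infty\}$ both lie in the shell $\{|\Phi-C_\infty|\le2\varepsilon\}$. By convexity, the slope of $\Phi$ along rays from its minimum point is at least some $c>0$ wherever $\Phi\ge(C_\infty+\min\Phi)/2$. For small $\varepsilon$, each such ray therefore meets the shell in a segment of length at most $4\varepsilon/c$. This segment contains a point of $\Gamma_\infty$ and, by (10), a point of $\Gamma_t$. Hence
$$\operatorname{dist}_H(\Gamma_t,\Gamma_\infty)\le4\varepsilon/c\qquad(t\ge t_0+\tau).$$
This completes the proof of the theorem. ∎

## 7. Why uniqueness needs a condition at infinity

This section is not used in the proof. It shows that a strong drift can bring in mass from infinity.

**Example.** *For $n=1$, $m=2$ and $\Phi=\cosh x$, there is a bounded nonzero viscosity solution with data $u_0=0$.*

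Here $P\psi=\psi_t-(\psi\psi_x)_x-(\psi\sinh x)_x$. The function $s=1/\cosh x$ satisfies
$$s''=s-2s^3,\quad(s^2)''=4s^2-6s^4,\quad(s\sinh x)'=s^2,\quad(s^2\sinh x)'=2s^3-s.$$
For $0\le t\le\frac14$, put
$$Z=ts-2s^2,\qquad S=ts-\beta(t),\qquad\beta=\tfrac12(t-\tfrac18)_+^2 .$$
Where $Z>0$, we have $s<\frac18$, $Z\le s/4$ and $Z_{xx}\ge-8s^2$. Hence $PZ\le-s+6s^3<-2Z$ there. Also
$$PS=s-t^2(2s^2-3s^4)-ts^2+\beta ts''+\frac\beta s-\beta'\ge\frac s2+\frac\beta s-\sqrt{2\beta}\ge0,$$
so $S_+$ is a supersolution.

Run the construction of Section 5 on $(-j,j)\times(0,\frac14]$ with $g=(\min\{Z,\frac18-t\})_+$. For small $r_j$, condition (4) holds with $v=S_+$, so $w_j\le S_++\sigma_j$. For $t\le\frac1{16}$ we have $g=Z_+$, so (F) gives $w_j>Z$ at those times.

The limit $v$ is a subsolution and a supersolution. It is nonzero because $Z>0$ for $t>0$ and large $|x|$. It satisfies $v\le S_+\le t$, so it takes the data $0$ uniformly, and $v(\cdot,\frac14)$ has compact support. Continue it for $t>\frac14$ by the theorem. Touching involves only earlier times, so the continued function is still a subsolution and a supersolution. By Corollary 4 it is a viscosity solution. It is bounded and differs from the solution $0$.
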